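\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fb}{\overline F}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Regularity of Lyapunov Exponents and Slowly Varying Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Le Page, the top Lyapunov exponent of a strongly irreducible, contracting product of i.i.d.\ matrices is H\"older continuous, provided that the norms have a finite moment of positive order. We find the optimal modulus of continuity when the tails are slowly varying, so that no such moment exists. If $\log(\|g\|\|g^{-1}\|)$ is dominated by a subexponential distribution $F$, then a perturbation of size $\eta$ moves the exponent by at most a constant times $\int_{\log(1/\eta)}^\infty\Fb(u)^2\,du$. This order is attained for every such $F$ with finite mean. For the one-dimensional Anderson model we also obtain exact local asymptotics of the Lyapunov exponent and of the density of states.
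\end{abstract}

\maketitle

\section{Introduction}

Let $g,g_1,g_2,\ldots$ be independent random elements of $GL_d(\RR)$, $d\ge2$, with common law $\mu$. Under the condition
\begin{equation}\label{First}
\EE\big[\log(\|g\|\vee\|g^{-1}\|)\big]<\infty
\end{equation}
their product grows at the exponential rate
\[
\lambda(\mu)=\lim_{n\to\infty}\frac1n\EE\big[\log\|g_n\cdots g_1\|\big],
\]
called the top Lyapunov exponent. We ask how much $\lambda(\mu)$ can change when the matrices are slightly perturbed.

The basic example is the Anderson model
\begin{equation}\label{Anderson}
(H\psi)(k)=\psi(k+1)+\psi(k-1)+V_k\psi(k),\qquad k\in\ZZ,
\end{equation}
where the $V_k$ are independent copies of a non-constant real random variable $V$. Its transfer matrices depend on an energy $E$, and the question concerns the regularity in $E$ of the Lyapunov exponent and of the integrated density of states. Such regularity is a main input of the classical proof of localization for singular potentials \cite{CKM}.

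\bigskip

Continuity of $\lambda$ under irreducibility assumptions goes back to Furstenberg and Kifer \cite{FK} and Hennion \cite{Hennion}. For compactly supported laws these assumptions were removed by Avila, Eskin and Viana \cite{AEV}. The first quantitative result is due to Le Page \cite{LePage}. It gives H\"older continuity when $\mu$ is strongly irreducible and contracting and $\|g\|\vee\|g^{-1}\|$ has a finite moment of some positive order. Duarte and Graxinha \cite{DG1} proved a version for Wasserstein distances, again under moments of positive order. For the model \eqref{Anderson}, the integrated density of states is H\"older continuous if $\EE[|V|^\varepsilon]<\infty$ for some $\varepsilon>0$, see \cite{CKM}. Craig and Simon \cite{CS} obtained the modulus $1/\log(1/\eta)$ from a logarithmic moment.

Much less is known between these two regimes, that is, when the norms have slowly varying tails. Regularity of the stationary measure under logarithmic moments was studied by Benoist and Quint \cite{BQ}, Monakov \cite{Monakov} and P\'eneau \cite{Pen1}. Hurtado and Raman \cite{HR} proved continuity results and uniform large deviation bounds. In the negative direction, Duarte and Graxinha \cite{DG2} constructed Schr\"odinger cocycles in which an infinite moment rules out a given modulus of continuity. They proposed a correspondence between moments and moduli, under which a moment of order $p$ of $\log\|g\|$ matches a log-H\"older modulus with exponent proportional to $p$. As far as we know, the true modulus has not been identified for any slowly varying tail.

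\bigskip

We solve this problem for all subexponential tails. Suppose that
\[
\PP\big[\log(\|g\|\|g^{-1}\|)>t\big]\le\Fb(t)
\]
for a subexponential distribution $F$. Under the algebraic assumptions of Le Page, we show that multiplying each matrix by a matrix within $\eta$ of the identity changes the exponent by
\[
O\Big(\int_{\log(1/\eta)}^\infty\Fb(u)^2\,du\Big),
\]
and that this bound cannot be improved. In particular, a moment of order $p\ge1$ gives the modulus $(\log(1/\eta))^{1-2p}$. For the Anderson model, under a mild regularity condition on the tail of $\log|V|$, we prove that the Lyapunov exponent $L$ satisfies
\[
L(E\pm\eta)-L(E)=(\kappa(E)+o(1))\int_{\log(1/\eta)}^\infty\PP[\log|V|>u]^2\,du
\]
with an explicit constant $\kappa(E)$. There is a matching formula for the density of states.

\bigskip

The approach comes from the work of Dyszewski \cite{Dys} on iterated random functions close to affine maps of the line. There one passes to the logarithmic scale, where a large value of the stationary solution is caused by a single big jump of a subexponential random walk. The other contributions are sorted by order of magnitude, following \cite{BDZ}, and summed by Potter's bounds. We apply this scheme to iterations on projective space. That cancellation in a matrix product is governed by the square of the tail was discovered by P\'eneau \cite{Pen2}, who used pivotal times to double the order of the available moments. Our Proposition~\ref{Angle} is an estimate of this kind. It is uniform over pairs of laws and loses no constant factor in the argument of $\Fb$, and both features are needed for the optimal modulus.

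Section 2 collects the known facts that we use. Section 3 contains the statements, two examples and an outline of the argument. The proofs are in Section 4.

\section{Subexponential Distributions and Stationary Measures}

Throughout, $F$ is a distribution on $[0,\infty)$ with unbounded support and $\Fb=1-F$. Thus $\Fb(t)=1$ for $t<0$.

\begin{df}
The distribution $F$ is long-tailed, $F\in\mathcal L$, if $\Fb(t+1)\sim\Fb(t)$ as $t\to\infty$. It is subexponential, $F\in\mathcal S$, if $\overline{F^{*2}}(t)\sim2\Fb(t)$. It has dominated variation, $F\in\mathcal D$, if $\Fb(t/2)=O(\Fb(t))$.
\end{df}

One has $\mathcal L\cap\mathcal D\subset\mathcal S\subset\mathcal L$. Regularly varying tails belong to $\mathcal L\cap\mathcal D$, and the tails $\exp(-t^\beta)$ with $0<\beta<1$ belong to $\mathcal S$. The class $\mathcal S$ is preserved by increasing affine changes of variable and by passing to an asymptotically proportional tail. These facts, and the bounds of Potter and Kesten below, can be found in \cite{BGT,FKZ}.

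\begin{prop}
Let $F\in\mathcal S$ and $\gamma>0$. There is a constant $C$ such that for all $t\in\RR$, $k\ge0$ and $n\ge0$,
\begin{align}
\Fb(t-k)&\le Ce^{k/4}\,\Fb(t),\label{Potter}\\
\overline{F^{*n}}(t)&\le Ce^{\gamma n}\,\Fb(t).\label{Kesten}
\end{align}
\end{prop}

Directly from the definition of $\mathcal L$ we also get
\begin{equation}\label{Small}
\Fb(t)^2=o\Big(\int_t^\infty\Fb(u)^2\,du\Big).
\end{equation}

Points of the projective space $\mathbf P=\mathbf P(\RR^d)$ are represented by unit vectors, and $g\cdot x$ is the direction of $gx$. Put
\[
\dist(x,x')=|x-x'|\wedge|x+x'|,\qquad \delta(x,y)=|\langle x,y\rangle| .
\]
The function $\delta$ is $1$-Lipschitz in each variable. A probability measure $\nu$ on $\mathbf P$ is $\mu$-stationary if $g\cdot x$ has law $\nu$ whenever $x$ has law $\nu$ and is independent of $g$. We write $\mu^\top$ for the law of $g^\top$.

\begin{df}
The law $\mu$ is strongly irreducible if its support preserves no finite union of nonzero proper subspaces. It is contracting if the semigroup generated by its support contains a sequence $M_n$ such that $M_n/\|M_n\|$ tends to a matrix of rank one.
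\end{df}

The first part of the next theorem requires no moment assumption; see \cite[Part A, Chapter III, Sections 2--4]{BL}. For the second part see \cite{FK}.

\begin{thm}\label{Furst}
\textup{(a)} If $\mu$ is strongly irreducible and contracting, then so is $\mu^\top$. In this case the $\mu$-stationary measure $\nu$ is unique and gives no mass to any hyperplane. Moreover, there is a random direction $X$ with law $\nu$ such that for every $\varepsilon>0$,
\[
\sup_{x\in\mathbf P}\PP[\dist(g_1\cdots g_n\cdot x,X)\ge\varepsilon]\to0 .
\]

\textup{(b)} Every $\mu$ satisfying \eqref{First} has a stationary measure $\nu$ for which $\lambda(\mu)=\iint\log|gx|\,\mu(dg)\nu(dx)$.
\end{thm}

\section{Main Result}

\subsection{Statement}

For $g,g'\in GL_d(\RR)$ let
\[
N(g)=\log(\|g\|\|g^{-1}\|),\qquad D(g,g')=\|g'g^{-1}-I\|\vee\|g(g')^{-1}-I\| .
\]
The function $\log(1+D)$ is a right-invariant metric on the group. We denote by
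\[
W(\mu,\mu')=\inf\EE[\log(1+D(g,g'))]
\]
the corresponding Wasserstein distance, where the infimum is over all couplings $(g,g')$ of $\mu$ and $\mu'$. Let $\mathcal M(F)$ be the set of laws $\mu$ with $\mu(N>t)\le\Fb(t)$ for all $t$, and let $\mathcal M_1(F)$ consist of those which also satisfy \eqref{First}. Finally, put
\[
\omega(\eta)=\int_{\log(1/\eta)}^\infty\Fb(u)^2\,du,\qquad 0<\eta\le1 .
\]

\begin{thm}\label{Main}
Let $\mu_0$ be strongly irreducible and contracting, and let $F\in\mathcal S$ satisfy $\omega(1)<\infty$. There are a weak neighbourhood $\mathcal U$ of $\mu_0$ and a constant $C$ such that for all $\mu,\mu'\in\mathcal U\cap\mathcal M_1(F)$, every coupling $(g,g')$ of them and every $\eta\in(0,1]$,
\begin{equation}\label{Upper}
|\lambda(\mu)-\lambda(\mu')|\le C\omega(\eta)+\EE\big[\log^+(D(g,g')/\eta)\big].
\end{equation}
In particular, if $D(g,g')\le\eta$ a.s., then $|\lambda(\mu)-\lambda(\mu')|\le C\omega(\eta)$.

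Conversely, let $F\in\mathcal S$ have finite mean. Then there are a strongly irreducible, contracting law $\mu\in\mathcal M_1(F)$ on $GL_2(\RR)$ and laws $\mu_\eta\in\mathcal M_1(F)$, coupled with $\mu$ so that $D\le\eta$ a.s., for which
\begin{equation}\label{Lower}
\liminf_{\eta\to0}\frac{\lambda(\mu_\eta)-\lambda(\mu)}{\omega(\eta)}>0 .
\end{equation}
\end{thm}

Note that $\log^+(D/\eta)\le\eta^{-1}\log(1+D)$, and that $\eta=O(\omega(\eta))$ by \eqref{Potter}. Hence, if $W=W(\mu,\mu')\in(0,1]$, the choice $\eta=\sqrt W$ in \eqref{Upper} gives
\[
|\lambda(\mu)-\lambda(\mu')|\le C\omega(\sqrt W).
\]
Taking $\Fb(t)=1\wedge Bt^{-p}$ or $\Fb(t)=1\wedge B\exp(-t^\beta)$, we obtain the following correspondence between moments and moduli.

\begin{cor}\label{Moments}
Let $\mu_0$ be strongly irreducible and contracting, and fix $B<\infty$, $p\ge1$ and $\beta\in(0,1)$. Consider laws $\mu,\mu'$ which satisfy \eqref{First}, lie in a small enough weak neighbourhood of $\mu_0$, and have $W=W(\mu,\mu')\le1/2$.
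\begin{itemize}
\item If $N^p$ has mean at most $B$ under both laws, then
\[
|\lambda(\mu)-\lambda(\mu')|\le C(\log(1/W))^{1-2p}.
\]
\item If $\exp(N^\beta)$ has mean at most $B$ under both laws, then
\[
|\lambda(\mu)-\lambda(\mu')|\le C\exp\big(-(\log(1/W))^\beta\big).
\]
\end{itemize}
\end{cor}

The exponent $2p-1$ is optimal, by \eqref{Lower} with $\Fb(t)\sim t^{-p}(\log t)^{-2}$.

\begin{rem}
The bound \eqref{Upper} also applies to distances built from the operator norm. Let $\Lambda$ be the logarithm of the largest of the norms of $g$, $g'$ and their inverses. Suppose that $\EE[\Lambda^p]\le B$ for some $p>1$, and that $w=\EE[1\wedge\|g-g'\|]\le1/2$. We have $D\le\|g-g'\|e^\Lambda\le2e^{2\Lambda}$. So $D>w^{1/4}$ forces $\|g-g'\|>w^{1/2}$ or $\Lambda>\frac14\log(1/w)$, which has probability $O((\log(1/w))^{-p})$. H\"older's inequality and \eqref{Upper} with $\eta=w^{1/4}$ then give the modulus $(\log(1/w))^{1-p}$.
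\end{rem}

The square in the definition of $\omega$ is an effect of irreducibility.

\begin{ex}
Let $\xi$ be bounded below, with $\EE[\xi]<0$ and $\PP[\xi>t]\sim t^{-p}$, $p>1$. Take
\[
g=\begin{pmatrix}e^\xi&0\\0&1\end{pmatrix},\qquad g'=\begin{pmatrix}1&\eta\\\eta&1\end{pmatrix}g,\qquad 0<\eta\le\tfrac12 .
\]
Then $D(g,g')\le2\eta$ and $\lambda(\mu)=0$. The lower right entry is supermultiplicative on nonnegative matrices, and for $g_2'g_1'$ it equals $1+\eta^2e^{\xi_2}$. Therefore
\[
\lambda(\mu')\ge\frac12\EE[\log(1+\eta^2e^\xi)]\ge\frac12\int_{2\log(1/\eta)}^\infty\PP[\xi>u]\,du .
\]
This is of order $(\log(1/\eta))^{1-p}$, which is much larger than $(\log(1/\eta))^{1-2p}$.
\end{ex}

\subsection{The Anderson Model}

Let $\mu_E$ be the law of $T_E(V)$, where
\[
T_E(v)=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}.
\]
It is classical that $\mu_E$ is strongly irreducible and contracting for every real $E$ as soon as $V$ is non-constant \cite{BL}. If $\EE[\log^+|V|]<\infty$, put $L(E)=\lambda(\mu_E)$.

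Write $H_J$ for the restriction of \eqref{Anderson} to a finite interval $J\subset\ZZ$. The expected empirical eigenvalue distribution of $H_{[1,n]}$ converges weakly to the density of states $\varrho$, a probability measure without atoms \cite{PF}. Define
\[
\kappa(E)=\sum_{n\ge1}\PP[E\text{ is an eigenvalue of }H_{[1,n]}].
\]

\begin{thm}\label{And}
Suppose that $\PP[\log|V|>t]\le\Fb(t)$ for all $t$, where $F\in\mathcal S$. Then, locally uniformly in $E$,
\begin{equation}\label{DOSUpper}
\varrho([E-\eta,E+\eta])=O\big(\Fb(\tfrac12\log(1/\eta))^2\big)\qquad\text{as }\eta\to0 .
\end{equation}
Suppose now that the law of $\log^+|V|$ belongs to $\mathcal L\cap\mathcal D$. Then for every $E\in\RR$ we have $\kappa(E)<\infty$ and
\begin{equation}\label{DOSExact}
\varrho([E-\eta,E+\eta])=(\kappa(E)+o(1))\,\PP[|V|>1/\eta]^2 .
\end{equation}
If in addition $\EE[\log^+|V|]<\infty$, then
\begin{equation}\label{LExact}
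L(E\pm\eta)-L(E)=(\kappa(E)+o(1))\int_{\log(1/\eta)}^\infty\PP[\log|V|>u]^2\,du .
\end{equation}
\end{thm}

By \eqref{DOSUpper}, a moment of any order $p>0$ of $\log^+|V|$ gives the modulus $(\log(1/\eta))^{-2p}$. Thus, for independent potentials, the modulus of Craig and Simon already holds for $p=1/2$.

\begin{ex}
If $V$ has an atom at $a$, then $\kappa$ is positive at all the points $a+2\cos(\pi k/(n+1))$, $1\le k\le n$. So under the assumptions of \eqref{LExact}, the function $L$ has a strict local minimum, in the form of a cusp, at every point of a dense subset of $[a-2,a+2]$. If $V$ has no atoms, then $\kappa\equiv0$. Indeed, given $V_2,\ldots,V_n$, at most one value of $V_1$ makes $E$ an eigenvalue of $H_{[1,n]}$.
\end{ex}

\subsection{Idea of the proof}

Let $x$ and $y$ be independent stationary directions for $\mu$ and $(\mu')^\top$. We shall see that
\[
\lambda(\mu')-\lambda(\mu)=\EE\Big[\log\Big|\frac{\langle y,g'x\rangle}{\langle y,gx\rangle}\Big|\Big].
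\]
The ratio is close to $1$ unless $gx$ and $y$ are nearly orthogonal. The problem is therefore to find the tail of $1/\delta(x,y)$, a function of the stationary solutions of two random iterations.

As in \cite{Dys}, we work on the logarithmic scale. If the pair $(x,y)$ is transported along the sequence of matrices, then $-\log\delta$ changes by at most $N(g_k)$ in one step. Irreducibility brings it back to a bounded level within a time which has exponential tails, both in the future and in the past. So it can exceed $t$ only if each of two independent subexponential random walks passes the level $t-O(1)$ in a few steps. This takes one big jump on each side and has probability $O(\Fb(t)^2)$.

In the Anderson model the two jumps are two high barriers. They cut a finite interval out of the line, and that interval contributes exactly when $E$ is one of its eigenvalues. This produces the constant $\kappa(E)$.

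\section{Proof}

Fix a strongly irreducible, contracting law $\mu_0$ and a distribution $F\in\mathcal S$. The constants $c,C>0$ may change from line to line. They may depend on $\mu_0$ and $F$, but not on the perturbed laws.

The first lemma says that two directions rarely stay nearly orthogonal for long, even when a big jump occurs. Its proof freezes the large matrices and uses only the randomness of the bounded ones, a device familiar from the work of Gou\"ezel \cite{Gouezel}.

\begin{lem}\label{Run}
There are $\varepsilon\in(0,1)$ and a weak neighbourhood $\mathcal U$ of $\mu_0$ with the following property. Let $h_1,\ldots,h_n$ be independent with law $\mu\in\mathcal U\cap\mathcal M(F)$. For $x,y\in\mathbf P$ put $x_k=h_k\cdots h_1\cdot x$ and $y_k=h_{k+1}^\top\cdots h_n^\top\cdot y$. Then for all $n\ge0$, $x,y\in\mathbf P$ and $t\in\RR$,
\begin{equation}\label{RunBound}
\PP\Big[\delta(x_k,y_k)\le\varepsilon\text{ for }0\le k<n,\ \sum_{k=1}^nN(h_k)>t\Big]\le Ce^{-cn}\,\Fb(t).
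\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: One block.} Let $\nu_0$ and $\nu_0^*$ be the stationary measures of $\mu_0$ and $\mu_0^\top$. Since $\nu_0$ charges no hyperplane, we can choose $\varepsilon$ so that $\nu_0\otimes\nu_0^*(\delta\le3\varepsilon)<1/128$. Fix $o\in\mathbf P$ and put $M=h_\ell\cdots h_1$ and $M^*=h_{\ell+1}^\top\cdots h_{2\ell}^\top$. By Theorem~\ref{Furst}(a), for $\mu=\mu_0$ and some large $\ell$ each of the numbers
\begin{equation}\label{Three}
\begin{gathered}
\sup_x\PP[\dist(M\cdot x,M\cdot o)\ge\varepsilon],\qquad
\sup_y\PP[\dist(M^*\cdot y,M^*\cdot o)\ge\varepsilon],\\
\PP[\delta(M\cdot o,M^*\cdot o)\le3\varepsilon]
\end{gathered}
\end{equation}
is smaller than $1/128$. The three conditions define closed sets of matrices and directions, and $\mathbf P$ is compact. Hence the numbers \eqref{Three} are upper semicontinuous in $\mu$, and they stay below $1/128$ on a weak neighbourhood $\mathcal U$ of $\mu_0$.

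\medskip
\textit{Step 2: Many blocks.} Choose $K>0$ with $\Fb(K)\le1/(4\ell)$. Split the first $2\ell\lfloor n/(2\ell)\rfloor$ indices into consecutive blocks of length $2\ell$. Call a block tame if $N(h_k)\le K$ for all its indices. This has probability at least $1/2$. Let $m$ be the number of tame blocks, and let $\mathcal G$ be the $\sigma$-field generated by the matrices $h_k\mathbf 1_{\{N(h_k)>K\}}$, $k\le n$. Given $\mathcal G$, the matrices are independent, and the law of a tame block has density at most $2$ with respect to $\mu^{\otimes2\ell}$.

Consider a block $\{k-\ell+1,\ldots,k+\ell\}$, and form $M$ and $M^*$ from its two halves. Then $x_k=M\cdot x_{k-\ell}$ and $y_k=M^*\cdot y_{k+\ell}$. If $\delta(x_k,y_k)\le\varepsilon$, then at least one of the events
\begin{gather*}
\{\dist(M\cdot x_{k-\ell},M\cdot o)\ge\varepsilon\},\qquad
\{\dist(M^*\cdot y_{k+\ell},M^*\cdot o)\ge\varepsilon\},\\
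\{\delta(M\cdot o,M^*\cdot o)\le3\varepsilon\}
\end{gather*}
occurs. Condition on $\mathcal G$ and reveal the blocks from left to right. The first event is determined by the current and earlier blocks, and in a tame block its conditional probability is at most $1/64$. So it occurs in $j$ prescribed tame blocks with probability at most $64^{-j}$. The same bound holds for the second event, by revealing the matrices from right to left, and for the third, by independence.

If $\delta(x_k,y_k)\le\varepsilon$ for all $k<n$, then one of the three types of event occurs in at least $m/3$ tame blocks. Consequently
\[
\PP[\delta(x_k,y_k)\le\varepsilon\text{ for }0\le k<n\mid\mathcal G]\le3\cdot2^m\cdot64^{-m/3}=3\cdot2^{-m}.
\]

\medskip
\textit{Step 3: The big jump.} Put $N_k=N(h_k)$. The variables $N_k\vee K$ are $\mathcal G$-measurable, so the left-hand side of \eqref{RunBound} is at most
\[
3\,\EE\big[2^{-m}\mathbf 1_{\{\sum_{k\le n}(N_k\vee K)>t\}}\big].
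\]
The expression under the expectation is a nondecreasing function of each $N_k$. We may therefore replace the $N_k$ by independent variables with law $F$.

Let $F_K$ be the law $F$ conditioned on $(K,\infty)$. It is subexponential and $\Fb_K\le\Fb/\Fb(K)$. Given the set $\{k:N_k>K\}$, which determines $m$, the variables $N_k\vee K$ are independent and stochastically dominated by $F_K$. By \eqref{Kesten}, the last display is thus at most
\[
Ce^{\gamma n}\,\Fb(t)\,\EE[2^{-m}]\le Ce^{\gamma n}(3/4)^{\lfloor n/(2\ell)\rfloor}\,\Fb(t).
\]
Taking $\gamma$ small enough proves the lemma.
\end{proof}

Decreasing $\varepsilon$ and $\mathcal U$, we may assume that \eqref{RunBound} also holds for matrices with law $\mu^\top$, for every $\mu\in\mathcal U\cap\mathcal M(F)$. Take $\mu,\mu'\in\mathcal U\cap\mathcal M(F)$, a $\mu$-stationary measure $\nu$ and a $(\mu')^\top$-stationary measure $\nu'$. Let $h_k$, $k\in\ZZ$, be independent, with law $\mu$ for $k\le0$ and law $\mu'$ for $k\ge1$. By stationarity and Kolmogorov's extension theorem, there are random directions satisfying
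\[
x_k=h_k\cdot x_{k-1},\qquad y_{k-1}=h_k^\top\cdot y_k,\qquad k\in\ZZ,
\]
such that for each $n\ge0$ the variables $x_{-n},h_{-n+1},\ldots,h_n,y_n$ are independent, $x_{-n}$ has law $\nu$ and $y_n$ has law $\nu'$. Put
\[
\delta_k=\delta(x_k,y_k),\qquad S_n^+=\sum_{k=1}^nN(h_k),\qquad S_n^-=\sum_{k=1}^{n}N(h_{1-k}),\qquad b=\log(1/\varepsilon).
\]

\begin{prop}\label{Angle}
For all $t\in\RR$ and $n\ge1$,
\begin{align}
\PP[\delta_0\le e^{-t}]&\le C\,\Fb(t)^2,\label{AngleTail}\\
\PP[\delta_0\le e^{-t},\ S_n^-\wedge S_n^+\le t-b]&\le Ce^{-cn}\,\Fb(t)^2.\label{AngleRest}
\end{align}
\end{prop}

\begin{proof}
Computing $|\langle h_kx_{k-1},y_k\rangle|$ in two ways gives $\delta_k|h_kx_{k-1}|=\delta_{k-1}|h_k^\top y_k|$. Hence
\begin{equation}\label{Increment}
e^{-N(h_k)}\delta_{k-1}\le\delta_k\le e^{N(h_k)}\delta_{k-1}.
\end{equation}
Let $\tau_\pm=\inf\{k\ge0:\delta_{\pm k}>\varepsilon\}$ and $\tau=\tau_-\vee\tau_+$. Lemma~\ref{Run} applies to $h_1,\ldots,h_j$ conditionally on $x_{-j},h_{-j+1},\ldots,h_0$ and $y_j$. With the roles of $x$ and $y$ exchanged, it also applies to $h_0^\top,\ldots,h_{-j+1}^\top$ conditionally on $x_{-j}$ and $h_1,\ldots,h_j,y_j$. Taking $t=-1$ in the lemma shows that $\tau<\infty$ a.s.

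On the event $\{\delta_0\le e^{-t},\tau=j\}$ both $S_j^-$ and $S_j^+$ exceed $t-b$, by \eqref{Increment}. If moreover $\tau_+=j$, then $\delta_k\le\varepsilon$ for $0\le k<j$. Therefore
\[
\PP[\delta_0\le e^{-t},\ \tau=\tau_+=j]\le\PP[S_j^->t-b]\cdot Ce^{-cj}\,\Fb(t-b)\le Ce^{-cj/2}\,\Fb(t)^2,
\]
where we used \eqref{Kesten} with $\gamma=c/2$ and then \eqref{Potter}. The case $\tau=\tau_-$ is symmetric. Summing over $j\ge0$ gives \eqref{AngleTail}. The event in \eqref{AngleRest} forces $\tau>n$, so summing over $j>n$ gives \eqref{AngleRest}.
\end{proof}

We record one consequence. Let $t=\log(1/\eta)$. Sorting the values of $\eta/\delta_0$ by order of magnitude and applying \eqref{AngleTail} and \eqref{Potter}, we get
\begin{equation}\label{Groups}
\EE\Big[1\wedge\frac\eta{\delta_0}\Big]\le\sum_{k\ge1}e^{1-k}\,\PP[\delta_0\le e^{-(t-k)}]\le C\sum_{k\ge1}e^{-k/2}\,\Fb(t)^2\le C\,\Fb(t)^2 .
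\end{equation}

\begin{proof}[Proof of Theorem~\ref{Main}]
Write $t=\log(1/\eta)$.

\medskip
\textit{Step 1: A formula for the difference.} The computation is close to the solution of the cohomological equation in \cite{BQ}. Choose $\nu$ and $\nu'$ as in Theorem~\ref{Furst}(b), for $\mu$ and $(\mu')^\top$ respectively, and note that $\lambda((\mu')^\top)=\lambda(\mu')$. Let $x$, $y$ and $(g,g')$ be independent, with $x$ of law $\nu$ and $y$ of law $\nu'$. Then
\[
|\langle y,gx\rangle|=|gx|\,\delta(g\cdot x,y),\qquad|\langle y,g'x\rangle|=|(g')^\top y|\,\delta(x,(g')^\top\cdot y).
\]
Both $\delta(g\cdot x,y)$ and $\delta(x,(g')^\top\cdot y)$ have the law of $\delta_0$. By \eqref{AngleTail} and $\omega(1)<\infty$, the variable $\log\delta_0$ is integrable. Taking logarithms and expectations, and subtracting, we obtain
\begin{equation}\label{Formula}
\lambda(\mu')-\lambda(\mu)=\EE[\log|R|],\qquad R=\frac{\langle y,g'x\rangle}{\langle y,gx\rangle}.
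\end{equation}
Since $g'-g=(g'g^{-1}-I)g$ and $g-g'=g'((g')^{-1}g-I)$, we also have
\begin{equation}\label{RBounds}
|R-1|\le\frac{\|g'g^{-1}-I\|}{\delta(g\cdot x,y)},\qquad|R^{-1}-1|\le\frac{\|(g')^{-1}g-I\|}{\delta(x,(g')^\top\cdot y)}.
\end{equation}

\medskip
\textit{Step 2: The upper bound \eqref{Upper}.} Write $\delta=\delta(g\cdot x,y)$ and $D=D(g,g')$. By \eqref{RBounds},
\[
\log|R|\le\log(1+D/\delta)\le\log^+(D/\eta)+\log^+(\eta/\delta)+(1\wedge\eta/\delta).
\]
By \eqref{AngleTail}, the middle term has mean $\int_t^\infty\PP[\delta<e^{-u}]\,du\le C\omega(\eta)$. By \eqref{Groups} and \eqref{Small}, the last term also has mean at most $C\omega(\eta)$. This bounds $\lambda(\mu')-\lambda(\mu)$ from above. Exchanging $\mu$ and $\mu'$ gives \eqref{Upper}.

\medskip
\textit{Step 3: The lower bound \eqref{Lower}.} Let $Q_\varphi$ be the rotation of the plane by the angle $\varphi$, and let $\xi$ have law $F$. With probability $1/2$ let $g$ be a uniformly distributed rotation, and otherwise let $g=Q_{\pi/2}\operatorname{diag}(1,e^{-\xi})$. The law $\mu$ of $g$ is strongly irreducible and contracting. Let $\mu_\eta$ be the law of $g'=Q_{\eta U}g$, where $U$ is independent of $g$ and uniform on $[-1,1]$. Both laws belong to $\mathcal M_1(F)$, and $D(g,g')\le\eta$. For small $\eta$ the preceding steps apply with $\mu_0=\mu$ and $\mu'=\mu_\eta$.

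Represent $x$ in law as $g_1g_2\cdot\tilde x$, with $\tilde x$ independent of $g_1,g_2$. With probability $1/8$ the following three things happen: $g_2$ is a uniform rotation, $g_2\cdot\tilde x$ makes an angle at most $\pi/4$ with the first axis, and $g_1$ is of the second type. In that case $x$ makes an angle at most $e^{-\xi}$ with the second axis, where $\xi$ is independent of this event. In the same way, $y$ makes an angle less than $e^{-u}$ with the first axis with probability at least $\Fb(u)/8$. Hence
\begin{equation}\label{TwoJumps}
\PP[\delta<2e^{-u}]\ge\Fb(u)^2/64 .
\end{equation}

Let $\varphi\in[-\pi/2,\pi/2]$ be the angle from the line $y^\perp$ to the line $g\cdot x$. It is independent of $U$, and
\[
\delta=|\sin\varphi|,\qquad R=\sin(\varphi+\eta U)/\sin\varphi .
\]
If $\delta\ge2\eta$, then $|R-1|\le\eta/\delta\le1/2$, so $\log|R|\ge-2\eta/\delta$. If $\delta<2\eta$ and $\eta\le1/3$, then $|\sin(\varphi+\eta U)|\ge|\varphi+\eta U|/2$. Since $\EE[\log|a+U|]\ge-1$ for every real $a$, in this case $\EE[\log|R|\mid\varphi]\ge\log^+(\eta/\delta)-3$. In both cases
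\[
\EE[\log|R|\mid\varphi]\ge\log^+(\eta/\delta)-6(1\wedge\eta/\delta).
\]
Now \eqref{Formula}, \eqref{TwoJumps}, \eqref{Groups} and \eqref{Small} give
\[
\lambda(\mu_\eta)-\lambda(\mu)\ge\frac1{64}\int_{t+\log2}^\infty\Fb(u)^2\,du-C\,\Fb(t)^2=\Big(\frac1{64}+o(1)\Big)\omega(\eta).\qedhere
\]
\end{proof}

We turn to the Anderson model, where the effect of the two jumps can be computed exactly.

\begin{proof}[Proof of Theorem~\ref{And}]
Fix $E_0\in\RR$ and consider energies $E,E'$ close to $E_0$. For some constant $A$ we have $N(T_E(V))\le2\log^+|V|+A$. So the laws $\mu_E$ lie in $\mathcal M(G)$, where $\overline G(t)=\Fb((t-A)/2)$ and $G\in\mathcal S$. They depend weakly continuously on $E$. Thus Proposition~\ref{Angle} and \eqref{Groups} apply to $\mu=\mu_E$ and $\mu'=\mu_{E'}$, with $G$ in place of $F$.

\medskip
\textit{Step 1: The ratio $R$ in coordinates.} The matrix $T_E(v)$ maps the direction of $(1,r)$ to that of $(1,1/(E-v-r))$. Its transpose maps the direction of $(1,-r)$ to that of $(1,-1/(E-v-r))$. By Theorem~\ref{Furst}(a) there are stationary solutions of
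\[
r_k^-=\frac1{E-V_k-r_{k-1}^-},\qquad r_k^+=\frac1{E'-V_k-r_{k+1}^+},
\]
where $r_k^-$ is a function of $(V_l)_{l\le k}$ and $r_k^+$ is a function of $(V_l)_{l\ge k}$. Their laws have no atoms in $\RR\cup\{\infty\}$. By uniqueness of the stationary measure, these laws are weakly continuous in the energy. In particular, they are tight in $\RR$ as $E,E'\to E_0$.

Take $g=T_E(V_0)$ and $g'=T_{E'}(V_0)$, and let $x$ and $y$ be the directions of $(1,r_{-1}^-)$ and $(1,-r_1^+)$. The ratio in \eqref{Formula} becomes
\[
R=\frac{E'-Z_0}{E-Z_0},\qquad\text{where }Z_k=V_k+r_{k-1}^-+r_{k+1}^+ .
\]
Both matrix norms in \eqref{RBounds} are equal to $|E'-E|$.

For $i<m<j$ and $z\in\{E,E'\}$ define a matrix indexed by the sites $i<k<j$:
\[
J_m(z)=\operatorname{diag}(z_k)-H_{(i,j)}-r_i^-P_{i+1}-r_j^+P_{j-1}.
\]
Here $P_k$ is the projection onto the site $k$, and $z_k$ equals $E$, $z$ or $E'$ according as $k<m$, $k=m$ or $k>m$. Symmetric Gaussian elimination from both ends turns $J_m(z)$ into the diagonal matrix with entries
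\begin{equation}\label{Pivots}
1/r_{i+1}^-,\ \ldots,\ 1/r_{m-1}^-,\quad z-Z_m,\quad1/r_{m+1}^+,\ \ldots,\ 1/r_{j-1}^+ .
\end{equation}
This operation preserves the determinant and the number of positive eigenvalues. In particular,
\begin{equation}\label{Dets}
R=\frac{\det J_0(E')}{\det J_0(E)}\qquad\text{whenever }i<0<j.
\end{equation}

\medskip
\textit{Step 2: The bound \eqref{DOSUpper}.} We use a variant of the node counting of Schmidt \cite{Schmidt}. Let $E<E'$, $i=0$ and $j=n+1$. By \eqref{Pivots}, the number of positive eigenvalues of $J_m(E')$ exceeds that of $J_m(E)$ by $\mathbf 1_{\{E\le Z_m<E'\}}$. Since $J_m(E)=J_{m+1}(E')$, the sum of these differences over $1\le m\le n$ telescopes. It equals the number of eigenvalues in $[E,E')$ of a perturbation of $H_{[1,n]}$ of rank at most two. Taking expectations, dividing by $n$ and letting $n\to\infty$, we find
\begin{equation}\label{DOSFormula}
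\varrho([E,E'])=\PP[E\le Z_0<E']=\PP[R<0].
\end{equation}
By \eqref{RBounds}, $R<0$ implies $\delta(g\cdot x,y)\le E'-E$. So \eqref{AngleTail} and \eqref{Potter} give \eqref{DOSUpper} uniformly in a neighbourhood of $E_0$.

\medskip
\textit{Step 3: Reduction to two jumps.} From now on $F\in\mathcal L\cap\mathcal D$ is the law of $\log^+|V|$, so that $\overline G=O(\Fb)$. Let $t=\log(1/\eta)$, and let $\theta\in[1,2]$ be a number to be chosen in Step 4. We treat three cases together:
\[
\begin{array}{clll}
\text{(I)}&(E,E')=(E_0-\eta,E_0+\theta\eta),&\mathcal A=\{R<0\},&u=t;\\[2pt]
\text{(II)}&(E,E')=(E_0,E_0\pm\eta),&\mathcal A=\{|R|>e^s\},&u=t+s;\\[2pt]
\text{(III)}&(E,E')=(E_0,E_0\pm\eta),&\mathcal A=\{|R|<e^{-s}\},&u=t+s.
\end{array}
\]
Limits are taken as $t\to\infty$ and, in the last two cases, $s\to\infty$, with no relation between $t$ and $s$. We claim that $\kappa(E_0)<\infty$ and
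\begin{equation}\label{Claim}
\frac{\PP[\mathcal A]}{\Fb(u)^2}\to\begin{cases}\kappa(E_0)&\text{in cases (I) and (II),}\\0&\text{in case (III).}\end{cases}
\end{equation}

By \eqref{RBounds}, the event $\mathcal A$ implies $\delta(g\cdot x,y)\le3e^{-u}$ in cases (I) and (II), and $\delta(x,(g')^\top\cdot y)\le3e^{-u}$ in case (III). We apply Proposition~\ref{Angle}, with the sites shifted by one in case (III). First, \eqref{AngleTail} gives
\begin{equation}\label{Apriori}
\PP[\mathcal A]\le C\,\Fb(u)^2 .
\end{equation}
Next, fix $n$, put $\xi_k=\log^+|V_k|$, and define
\[
B_{ij}=\{\xi_i\wedge\xi_j>u/(3n)\},\qquad-n\le i\le0\le j\le n,\quad i\ne j.
\]
For large $u$, if both $S_n^-$ and $S_n^+$ exceed $u-\log3-b$, then one of the events $B_{ij}$ occurs. Since $F\in\mathcal D$, we have $\PP[B_{ij}]=O(\Fb(u)^2)$, and the intersection of two different events $B_{ij}$ has probability $O(\Fb(u)^3)$. Hence \eqref{AngleRest} yields
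\begin{equation}\label{Reduction}
\limsup\frac1{\Fb(u)^2}\Big|\PP[\mathcal A]-\sum_{i,j}\PP[\mathcal A\cap B_{ij}]\Big|\le Ce^{-cn},
\end{equation}
with $c$ and $C$ independent of $n$.

\medskip
\textit{Step 4: The contribution of one pair.} We work conditionally on $B_{ij}$. Events whose conditional probability tends to zero contribute $o(\Fb(u)^2)$ and can be discarded. The potentials remain independent, and only the laws of $V_i$ and $V_j$ change. Since $F\in\mathcal L$, for every $K$
\begin{equation}\label{Spread}
\sup_{a\in\RR}\PP[\,|\xi_i-a|\le K\mid B_{ij}]\le\sup_{v\ge u/(3n)}\Big(1-\frac{\Fb(v+2K+1)}{\Fb(v)}\Big)\to0,
\end{equation}
and likewise for $\xi_j$. Put $\xi=\xi_i\wedge\xi_j$. It follows that
\begin{equation}\label{Apart}
|\xi_i-\xi_j|,\quad|\xi-t|,\quad|\xi-u|\quad\text{tend to infinity in probability.}
\end{equation}

Suppose first that $i=0$ or $j=0$. The variable $V_0$ is independent of $r_{-1}^-+r_1^+$, so \eqref{Spread} shows that $|Z_0|\to\infty$ in probability. Then $R\to1$, and the pair does not contribute.

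Now let $i<0<j$. By dominated convergence we may fix the values of $V_k$ for $i<k<j$. Since $r_{i-1}^-$ and $r_{j+1}^+$ are tight, $|r_i^-|e^{\xi_i}\to1$ and $|r_j^+|e^{\xi_j}\to1$ in probability. If $E_0$ is not an eigenvalue of $H_{(i,j)}$, then both determinants in \eqref{Dets} have the same nonzero limit, and again $R\to1$.

Otherwise $E_0$ is a simple eigenvalue of $H_{(i,j)}$, and its unit eigenvector $\psi$ does not vanish at $i+1$ or $j-1$. The adjugate of $E_0-H_{(i,j)}$ equals $\alpha\psi\psi^\top$ with $\alpha\ne0$. Therefore
\begin{equation}\label{Expansion}
\begin{split}
\alpha^{-1}\det J_0(z)={}&\sum_{i<k<j}\psi(k)^2(z_k-E_0)-\big(\psi(i+1)^2r_i^-+\psi(j-1)^2r_j^+\big)\\
&+O\big(\max_k|z_k-E_0|^2+e^{-2\xi}\big).
\end{split}
\end{equation}
By \eqref{Apart}, one of the two boundary terms dominates the other, so their sum is of exact order $e^{-\xi}$. On $\{\xi<t\}$ this sum is much larger than $\eta$. It then dominates both determinants, and $R\to1$. It remains to consider $\{\xi>t\}$, where the sum is $o(\eta)$.

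In case (I), put $w_k=\sum_{i<l\le k}\psi(l)^2$. By \eqref{Expansion},
\[
\frac{\det J_0(E)}{\alpha\eta}\to\theta-(1+\theta)w_0,\qquad\frac{\det J_0(E')}{\alpha\eta}\to\theta-(1+\theta)w_{-1}.
\]
As $i,j,k$ vary, the $w_k$ form a countable family of random variables, each defined on the event that $E_0$ is an eigenvalue. Choose $\theta$ so that $\theta/(1+\theta)$ is an atom of none of them. Then both limits are a.s.\ nonzero, and in the limit $R<0$ exactly when $w_{-1}<\theta/(1+\theta)<w_0$.

In cases (II) and (III), the nonzero differences $z_k-E_0$ all equal $E'-E_0$. If $j\ge2$, then $z_{j-1}=E'$ for both values of $z$. So both determinants are of exact order $\eta$, the quantity $\log|R|$ stays bounded, and $\mathcal A$ does not occur because $s\to\infty$. If $j=1$, then $\det J_0(E')$ is still of exact order $\eta$. In $J_0(E)$, however, every $z_k$ equals $E_0$, so its determinant is of exact order $e^{-\xi}$. Thus $\log|R|=\xi-t+O(1)$. By \eqref{Apart}, in the limit the event $\mathcal A$ occurs in case (II) exactly when $\xi>u$. In case (III) it does not occur.

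The event $\{\xi>u\}$ is contained in $B_{ij}$, is independent of $H_{(i,j)}$ and has unconditional probability $\Fb(u)^2$. We have therefore proved that
\[
\PP[\mathcal A\cap B_{ij}]=(p_{ij}+o(1))\,\Fb(u)^2,
\]
where $p_{ij}=0$ in case (III) and whenever $ij=0$. For $i<0<j$,
\begin{align*}
p_{ij}&=\PP\big[E_0\text{ is an eigenvalue of }H_{(i,j)},\ w_{-1}<\tfrac\theta{1+\theta}<w_0\big]&&\text{in case (I),}\\
p_{ij}&=\PP\big[E_0\text{ is an eigenvalue of }H_{(i,j)}\big]\,\mathbf 1_{\{j=1\}}&&\text{in case (II).}
\end{align*}
The sequence $w_k$ crosses the level $\theta/(1+\theta)$ at exactly one site. By translation invariance, $\sum_{i<0<j}p_{ij}=\kappa(E_0)$ in both cases. By \eqref{Apriori} and \eqref{Reduction} the partial sums are bounded, so $\kappa(E_0)<\infty$. Letting $n\to\infty$ in \eqref{Reduction} proves \eqref{Claim}.

\medskip
\textit{Step 5: Conclusion.} Case (I) and \eqref{DOSFormula} give
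\[
\varrho([E_0-\eta,E_0+\theta\eta])=(\kappa(E_0)+o(1))\,\Fb(t)^2 .
\]
The interval $[E_0-\eta,E_0+\eta]$ is contained in this one and contains the corresponding interval for $\eta/\theta$. Since $F\in\mathcal L$, we obtain \eqref{DOSExact}.

Finally, assume that $\EE[\log^+|V|]<\infty$ and take $(E,E')=(E_0,E_0\pm\eta)$. By \eqref{Formula},
\[
L(E_0\pm\eta)-L(E_0)=\int_0^\infty\big(\PP[|R|>e^s]-\PP[|R|<e^{-s}]\big)\,ds .
\]
Given $\gamma>0$, cases (II) and (III) provide $s_0\ge1$ such that for all $s\ge s_0$ and all large $t$ the integrand differs from $\kappa(E_0)\Fb(t+s)^2$ by at most $\gamma\Fb(t+s)^2$. By \eqref{RBounds} and \eqref{Groups}, the integral over $[0,s_0]$ is at most $2s_0\EE[1\wedge\eta/\delta_0]=O(\Fb(t)^2)$ in absolute value. By \eqref{Small} this is $o(\omega(\eta))$, and $\int_{s_0}^\infty\Fb(t+s)^2\,ds\sim\omega(\eta)$. Since $\gamma$ is arbitrary, \eqref{LExact} follows.
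\end{proof}

\end{document}
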